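\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\bsq}

\def\bsq{\hfill$\blacksquare$\par\medskip}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\ZZ{{\mathbb Z}}
\def\CCC{{\mathbb C}}
\def\RRR{{\mathbb R}}
\def\PT{Property~(T)}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\Ga{\Gamma}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title{\PT\ for the reduced $C^*$-algebra\\ of a locally compact group}
\author{Claude}
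\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an arbitrary locally compact group. We show that $C^*_r(G)$ has \PT\ if and only if $G$ has \PT\ or the amenable radical of $G$ is not open, and that $C^*_r(G)$ then has strong \PT. This extends Bekka's theorem on discrete groups and completes partial results of Bekka and Ng. We obtain corresponding statements for exotic group $C^*$-algebras and for pairs of groups. We also construct a unital $C^*$-algebra with \PT\ and without strong \PT, which answers a question of Leung and Ng.
\end{abstract}

\section{Introduction}
\label{S1}

Let $G$ be a locally compact group and $(\pi,\H)$ a unitary representation of $G$. A net $(\xi_i)$ of unit vectors in $\H$ is almost invariant if $\Vert\pi(g)\xi_i-\xi_i\Vert\to0$ uniformly on compact subsets of $G$. The group has Kazhdan's \PT\ if the existence of such a net always forces the existence of a non-zero invariant vector (see \cite{BHV}).

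Following the work of Connes and Jones \cite{CoJo} on $II_1$-factors, Bekka \cite{Bekka} introduced \PT\ for unital $C^*$-algebras. His main theorem says that a countable discrete group $\Ga$ has \PT\ if and only if $A$ does, where $A$ is any $C^*$-algebra lying between the full algebra $C^*(\Ga)$ and the reduced algebra $C^*_r(\Ga)$. We determine what becomes of this theorem for locally compact groups.

The $C^*$-algebras of a non-discrete group have no unit, and we use the extension of Bekka's definition due to Ng \cite{Ng}. By a \emph{bimodule} over a $C^*$-algebra $A$ we mean a Hilbert space with commuting non-degenerate representations of $A$ and of its opposite algebra. Both extend to the multiplier algebra $M(A)$. Recall that the strict topology of $M(A)$ is defined by the seminorms $x\mapsto\Vert xa\Vert+\Vert ax\Vert$ for $a\in A$.

\begin{definition}
\label{Def}
(\cite{Ng}, \cite{BeNg}) A net $(\xi_i)$ of unit vectors in a bimodule $\H$ over $A$ is \emph{almost central} if
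$$
\lim_i\ \sup_{x\in Q}\Vert x\xi_i-\xi_ix\Vert=0
$$
for every strictly compact subset $Q$ of $M(A)$. Let $B$ be a non-degenerate $C^*$-subalgebra of $M(A)$, and let $\H^B$ be the space of $B$-central vectors, that is, of those $\xi$ with $b\xi=\xi b$ for all $b\in B$. The pair $(A,B)$ has \emph{\PT} if $\H^B\neq0$ for every bimodule $\H$ with an almost central net. It has \emph{strong \PT} if the distance from $\xi_i$ to $\H^B$ tends to $0$ for every almost central net $(\xi_i)$ in every bimodule $\H$. For $B=A$, we say that $A$ has \PT\ or strong \PT.
\end{definition}
For unital algebras, these are the notions of \cite{Bekka} and of \cite{LeNg}.

Bekka and Ng \cite{BeNg} proved that $G$ has \PT\ if and only if $C^*(G)$ does. For the reduced algebra they treated two classes of groups. If $G$ is an IN-group (that is, $e$ has a compact conjugation invariant neighbourhood), then $G$ has \PT\ if and only if $C^*_r(G)$ has \emph{strong} \PT. If $C^*_r(G)$ is nuclear and $G$ is not amenable, then $C^*_r(G)$ has strong \PT, even when $G$ is not a Kazhdan group. They left open the case of general groups and, already for IN-groups, the question whether the word ``strong'' can be omitted.

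Our main result settles both points, with no assumption on the group. We denote by $\Rad(G)$ the amenable radical of $G$, which is its largest closed amenable normal subgroup.

\begin{theorem}
\label{TheoRed}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has \PT\ or $\Rad(G)$ is not open;
\item[(ii)] $C^*_r(G)$ has \PT;
\item[(iii)] $C^*_r(G)$ has strong \PT.
\end{itemize}
\end{theorem}
For instance, $C^*_r(G)$ has strong \PT\ for every non-discrete, non-amenable, topologically simple group $G$. On the other hand, $C^*_r(G)$ detects \PT\ for every group with an open amenable normal subgroup. The radical enters through the following theorem of Kennedy and Raum \cite[Theorem 1]{KeRa}, proved for compactly generated groups in \cite{FSW}: \emph{$C^*_r(G)$ has a tracial state if and only if $\Rad(G)$ is open.}

We will call \emph{group $C^*$-algebra} of $G$ any completion $A$ of $C_c(G)$ for a $C^*$-norm between the reduced norm and the full norm. A non-zero quotient $A$ of $C^*(G)$ will be called \emph{tensor-closed} if, whenever a unitary representation $\sigma$ of $G$ factors through $A$, so does $\sigma\otimes\pi$ for every unitary representation $\pi$. By Fell's absorption principle, such a quotient is a group $C^*$-algebra, and $C^*_r(G)$ is one of them. These are the algebras whose dual is an ideal of the Fourier--Stieltjes algebra; see \cite{KLQ}.

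\begin{theorem}
\label{TheoInt}
Let $A$ be a group $C^*$-algebra of a locally compact group $G$. Assume that $\Rad(G)$ is open or that $A$ is tensor-closed. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has \PT\ or $A$ has no tracial state;
\item[(ii)] $A$ has \PT;
\item[(iii)] $A$ has strong \PT.
\end{itemize}
\end{theorem}
When $\Rad(G)$ is open, every group $C^*$-algebra has a tracial state. Hence, the statement ``$G$ has \PT\ if and only if $A$ does'' is true for all group $C^*$-algebras $A$ of $G$ exactly when $G$ has \PT\ or an open amenable radical. The hypothesis of Theorem~\ref{TheoInt} cannot be dropped (Remark~\ref{RemInt}).

A representation is an $L^p$-representation if the matrix coefficients given by some dense subspace lie in $L^p(G)$. The completion of $C_c(G)$ with respect to all of them is denoted by $C^*_{L^p}(G)$ (see \cite{BrGu}, \cite{KLQ}).

\begin{corollary}
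\label{CorLp}
For $2\leq p<\infty$, Theorem~\ref{TheoRed} remains true with $C^*_{L^p}(G)$ in place of $C^*_r(G)$.
\end{corollary}

We turn to pairs. Let $H$ be a closed subgroup of $G$. The pair $(G,H)$ has \PT\ if every unitary representation of $G$ with an almost invariant net has a non-zero $H$-invariant vector. In analogy with Definition~\ref{Def}, we say that $(G,H)$ has \emph{strong \PT} if the distance from $\xi_i$ to the space of $H$-invariant vectors tends to $0$ for every almost invariant net $(\xi_i)$. For a quotient $A$ of $C^*(G)$, let $A_H$ be the image of the canonical homomorphism $C^*(H)\to M(A)$. If $A=C^*_r(G)$, then $A_H=C^*_r(H)$.

\begin{theorem}
\label{TheoPair}
Let $G$ and $A$ be as in Theorem~\ref{TheoInt}, and let $H$ be a closed subgroup of $G$.
\begin{itemize}
\item[(a)] If $A$ has no tracial state, then no bimodule over $A$ has an almost central net. In particular, $(A,A_H)$ has strong \PT.
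\item[(b)] If $A$ has a tracial state, then $(A,A_H)$ has strong \PT\ if and only if $(G,H)$ has strong \PT.
\item[(c)] Assume that $A$ has a tracial state, and that $G$ is $\sigma$-compact or $H$ is normal. Then \PT\ for $(G,H)$, \PT\ for $(A,A_H)$ and strong \PT\ for $(A,A_H)$ are equivalent.
\end{itemize}
\end{theorem}

The main difficulty lies in (a). In the unital case, Bekka observed that an almost central net produces a tracial state, as a limit of vector states. Without a unit, this limit can be zero on $A$, and there are in fact separable $C^*$-algebras which have neither tracial states nor \PT\ (Remark~\ref{RemNoTrace}). We rely instead on the following general result.

\begin{theorem}
\label{TheoGap}
Let $A$ be a $\sigma$-unital $C^*$-algebra or, more generally, a $c_0$-direct sum of $\sigma$-unital $C^*$-algebras. Assume that $A$ has no tracial state and no non-zero unital quotient. Then the unit ball of $M(A)$ contains a strictly compact set $Q$ such that
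$$
\sup_{x\in Q}\Vert x\xi-\xi x\Vert\geq\frac14
$$
for every unit vector $\xi$ in every bimodule over $A$.
\end{theorem}

Leung and Ng \cite[Section 2]{LeNg} raised the question whether \PT\ and strong \PT\ coincide for all unital $C^*$-algebras, as they do for the algebras in Theorem~\ref{TheoInt}. The answer is negative.

\begin{theorem}
\label{TheoEx}
There is a separable unital $C^*$-algebra with a faithful tracial state which has \PT\ and does not have strong \PT.
\end{theorem}

Theorem~\ref{TheoGap} is proved in Section~\ref{S:Gap}. In Section~\ref{S:Main}, we prove Theorem~\ref{TheoPair} and deduce Theorems~\ref{TheoRed} and~\ref{TheoInt} and Corollary~\ref{CorLp}. Section~\ref{S:Strong} contains the proof of Theorem~\ref{TheoEx}. The remarks in Section~\ref{S:Rem} discuss our hypotheses.

\section{Proof of Theorem~\ref{TheoGap}}
\label{S:Gap}

We will construct a random element $x$ in the unit ball of $M(A)$ for which, on average, $x^*x$ is large and $xx^*$ is small. This is a version with a compact parameter space of Haagerup's criterion \cite{Haagerup} for the absence of tracial states. The element $x$ is a kind of shift along an approximate unit, in the spirit of the characterization of stability by Hjelmborg and R\o rdam \cite{HjRo}.

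We need a theorem of P.~W.~Ng, Robert and Skoufranis (\cite[Theorem 4.7]{NRS}; see also \cite[Theorem 1.2]{ART}). \emph{Let $a$ be a self-adjoint element of a unital $C^*$-algebra. Then $0$ lies in the norm closed convex hull of the unitary conjugates of $a$ if and only if every tracial state vanishes at $a$ and there is no non-zero quotient in which $a$ becomes invertible and positive, or invertible and negative.}

\begin{lemma}
\label{LemAv}
Let $A$ be a $C^*$-algebra with no tracial state and no non-zero unital quotient, and let $\widetilde A$ be its unitization. For every positive $a\in A$ and every $\eps>0$, there is a finitely supported probability measure $\mu$ on the unitary group of $\widetilde A$, invariant under $w\mapsto-w$, such that
$$
\Big\Vert\int waw^*\,d\mu(w)\Big\Vert\leq\eps
\qquad\text{and}\qquad
\Big\Vert\int w^*aw\,d\mu(w)\Big\Vert\leq\eps .
$$
\end{lemma}
\begin{proof}
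Every tracial state of $\widetilde A$ vanishes on $A$. If $a$ were invertible in a non-zero quotient of $\widetilde A$, the ideal $A$ would map onto this quotient, which is excluded. The theorem just quoted therefore gives a finitely supported probability measure $\nu$ on the unitary group with $\Vert\int uau^*\,d\nu(u)\Vert\leq\eps$. Let $\mu$ be the distribution of $w=su^*v$, where $u,v,s$ are independent, $u$ and $v$ have distribution $\nu$, and $s$ is a uniform random sign. We have
$$
waw^*=u^*(vav^*)u\qquad\text{and}\qquad w^*aw=v^*(uau^*)v .
$$
It suffices to integrate first in $v$ in the first expression, and first in $u$ in the second.
\end{proof}

In what follows, positive functionals on $A$ are extended to $M(A)$ in the canonical way. The extensions are strictly continuous on bounded sets.

\begin{lemma}
\label{LemShift}
Let $A$ be as in Lemma~\ref{LemAv} and $\sigma$-unital. The unit ball of $M(A)$ contains a strictly compact set $Q$ with the following property: for all positive functionals $\vfi,\psi$ on $A$, there is $x\in Q$ with
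$$
\vfi(x^*x)-\psi(xx^*)\geq\frac23\Vert\vfi\Vert-\frac16\Vert\psi\Vert .
$$
\end{lemma}
\begin{proof}
By functional calculus on a strictly positive element, $A$ has an increasing approximate unit $(f_k)_{k\geq1}$ of positive contractions with $f_lf_k=f_k$ for $l>k$. Set $\delta_n=2^{-n}/6$, so that $\sum_{n\geq1}\delta_n=1/6$.

We choose a subsequence $(e_n)_{n\geq1}$ of $(f_k)$ and measures $\mu_n$ by induction, starting with $e_0=0$ and $e_1=f_1$. Once $e_n$ is chosen, put $d_n=(e_n-e_{n-1})^{1/2}$. Lemma~\ref{LemAv} provides a measure $\mu_n$, with finite support $F_n$ and with $\int w\,d\mu_n(w)=0$, such that
\begin{equation}
\label{Eq1}
\Big\Vert\int we_nw^*\,d\mu_n(w)\Big\Vert\leq\delta_n,
\qquad
\Big\Vert\int w^*e_nw\,d\mu_n(w)\Big\Vert\leq\delta_n .
\end{equation}
As $F_nd_n$ is a finite subset of $A$, we can then take $e_{n+1}$ so far along the sequence $(f_k)$ that
\begin{equation}
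\label{Eq2}
\Vert d_nw^*(1-e_{n+1})wd_n\Vert\leq\delta_n,\qquad\forall w\in F_n .
\end{equation}

Let $\Omega$ be the compact space $\prod_{n\geq1}F_n$, equipped with the product $\mu$ of the measures $\mu_n$. For $\omega=(w_n)\in\Omega$, define
$$
x_N(\omega)=\sum_{n=1}^Nd_{n+1}w_nd_n\in A .
$$
This is the product of the row $(d_2,\dots,d_{N+1})$, a diagonal unitary matrix and the column with entries $d_1,\dots,d_N$. Since $\sum_{n\leq N}d_n^2=e_N\leq1$ for all $N$, it follows that $\Vert x_N(\omega)\Vert\leq1$. Moreover, $d_ne_m=e_md_n=0$ for $n\geq m+2$. Hence, for $N>m$, the elements $x_N(\omega)e_m$ and $e_mx_N(\omega)$ do not depend on $N$ and involve only $w_1,\dots,w_{m+1}$. Consequently, $x_N(\omega)$ converges strictly to an element $x(\omega)$ of the unit ball of $M(A)$, and $\omega\mapsto x(\omega)$ is strictly continuous. The set $Q=x(\Omega)$ is thus strictly compact.

The coordinates $w_n$ are independent and have mean zero, so that the mixed terms disappear when we integrate $x_N^*x_N$ and $x_Nx_N^*$. Writing $d_{n+1}^2=1-(1-e_{n+1})-e_n$ and using (\ref{Eq1}) and (\ref{Eq2}), we obtain
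$$
\int x_N^*x_N\,d\mu=\sum_{n=1}^N\int d_nw^*d_{n+1}^2wd_n\,d\mu_n(w)
\geq\sum_{n=1}^N(d_n^2-2\delta_n)\geq e_N-\frac13 .
$$
Since $d_n^2\leq e_n$, we also have, by (\ref{Eq1}),
$$
\int x_Nx_N^*\,d\mu=\sum_{n=1}^Nd_{n+1}\Big(\int wd_n^2w^*\,d\mu_n(w)\Big)d_{n+1}\leq\frac16 .
$$
We apply $\vfi$ and $\psi$ and let $N\to\infty$. As $\vfi(e_N)\to\Vert\vfi\Vert$, dominated convergence gives
$$
\int\big(\vfi(x^*x)-\psi(xx^*)\big)\,d\mu\geq\frac23\Vert\vfi\Vert-\frac16\Vert\psi\Vert .
$$
The integrand is at least equal to its mean at some point of $\Omega$.
\end{proof}

We can now prove Theorem~\ref{TheoGap}. Write $A=\bigoplus_jA_j$ with $\sigma$-unital summands. Each $A_j$ is a quotient of $A$, so Lemma~\ref{LemShift} applies to it and yields a set $Q_j$. We have $M(A)=\prod_jM(A_j)$, and on the unit ball the strict topology is the product of the strict topologies. Hence $Q=\prod_jQ_j$ is strictly compact.

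Let $\xi$ be a unit vector in a bimodule over $A$. Define positive functionals on $A_j$ by $\vfi_j(a)=\langle a\xi,\xi\rangle$ and $\psi_j(a)=\langle\xi a,\xi\rangle$. By non-degeneracy, $\sum_j\Vert\vfi_j\Vert=\sum_j\Vert\psi_j\Vert=1$. Choose $x_j\in Q_j$ for $\vfi_j,\psi_j$ as in Lemma~\ref{LemShift}, and let $x=(x_j)\in Q$. Then
$$
\Vert x\xi\Vert^2-\Vert\xi x\Vert^2=\sum_j\big(\vfi_j(x_j^*x_j)-\psi_j(x_jx_j^*)\big)\geq\frac23-\frac16=\frac12 .
$$
Since $\Vert x\xi\Vert+\Vert\xi x\Vert\leq2$, we conclude that $\Vert x\xi-\xi x\Vert\geq\Vert x\xi\Vert-\Vert\xi x\Vert\geq1/4$.
\bsq

\section{Proof of Theorem~\ref{TheoPair}}
\label{S:Main}

For a quotient $A$ of $C^*(G)$, we denote by $g\mapsto u_g$ the canonical strictly continuous homomorphism from $G$ to the unitary group of $M(A)$. The tracial states of $A$ correspond, through $\vfi(g)=\tau(u_g)$, to the normalized conjugation invariant continuous functions of positive type on $G$ whose GNS-representation factors through $A$. We write $\prec$ for weak containment and $\lambda_G$ for the regular representation. We will use freely that weak containment is preserved by tensor products, restriction and induction (see \cite[Appendix F]{BHV}).

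The first three lemmas allow us to apply Theorem~\ref{TheoGap}.

\begin{lemma}
\label{LemUnital}
If a tensor-closed quotient $A$ of $C^*(G)$ has a non-zero unital quotient, then it has a tracial state.
\end{lemma}
\begin{proof}
Let $\pi$ be a non-zero representation of $A$ with $\pi(a)=1$ for some $a\in A$. The associated representation $g\mapsto\pi(g)=\pi(u_ga)$ of $G$ is norm continuous. Let $L$ be the quotient of $G$ by its kernel. A unitary $u$ with $\Vert u^n-1\Vert<1$ for all $n$ is equal to $1$, so $L$ has no small subgroups. By the Gleason--Yamabe theorem (see \cite{MoZi}), $L$ is a Lie group.

The derivative $d\pi$ is an injective linear map from the Lie algebra of $L$ to the bounded operators, and $X\mapsto\Vert d\pi(X)\Vert$ is a norm invariant under the adjoint action of $L$. The image $V$ of its closed unit ball under the exponential map is a compact conjugation invariant neighbourhood of $e$ in $L$. It follows that $L$ is unimodular and that the matrix coefficient $g\mapsto|gV\cap V|/|V|$ of $\lambda_L$ is conjugation invariant; here $|\cdot|$ is the Haar measure. Now view $\lambda_L$ as a representation of $G$. It factors through $A$, because $\pi\otimes\lambda_L$ does and is a multiple of $\lambda_L$. The above coefficient therefore defines a tracial state on $A$.
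\end{proof}

If $L$ is an open subgroup of $G$, then $A_L$ is the closure of $C_c(L)$ in $A$, and it contains an approximate unit of $A$.

\begin{lemma}
\label{LemOpen}
Let $A$ be a tensor-closed quotient of $C^*(G)$ without tracial states. There is a $\sigma$-compact open subgroup $L$ of $G$ such that $A_L$ is a tensor-closed quotient of $C^*(L)$ without tracial states.
\end{lemma}
\begin{proof}
We first check that $A_L$ is tensor-closed for every open subgroup $L$. Let $\pi$ be a faithful non-degenerate representation of $A$. A representation $\sigma$ of $L$ factors through $A_L$ if and only if $\sigma\prec\pi\vert_L$. Every representation $\rho$ of $L$ is contained in the restriction of $\Ind_L^G\rho$. So, for such a $\sigma$, we have
$$
\sigma\otimes\rho\prec(\pi\otimes\Ind_L^G\rho)\vert_L\prec\pi\vert_L .
$$

Fix $f\in C_c(G)$ with $f\geq0$ and $f(e)>0$. Let $\mathcal S$ be the directed set of $\sigma$-compact open subgroups containing the support of $f$. Suppose that $A_L$ has a tracial state for every $L\in\mathcal S$, and let $t_L$ be the supremum of $|\tau(f)|$ over the tracial states $\tau$ of $A_L$. If a function $\vfi$ on $L$ defines a tracial state of $A_L$, then so does $|\vfi|^2$, since $A_L$ is tensor-closed. Hence
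$$
t_L\geq\int_Lf(g)|\vfi(g)|^2\,dg>0 .
$$
For $L\subset L'$, tracial states of $A_{L'}$ restrict to tracial states of $A_L$, and so $t_{L'}\leq t_L$. Every countable subset of $\mathcal S$ has an upper bound in $\mathcal S$. Therefore $t=\inf_Lt_L$ is attained, and $t>0$.

For each $L\in\mathcal S$, choose a tracial state $\tau_L$ of $A_L$ with $|\tau_L(f)|\geq t/2$ and extend it to a state of $A$. A weak-* cluster point $\tau$ of this net is a positive functional with $|\tau(f)|\geq t/2$. Any two elements $a,b$ of $C_c(G)$ lie in $A_L$ for all large $L$, so that $\tau(ab)=\tau(ba)$. Thus $\tau/\Vert\tau\Vert$ is a tracial state on $A$, a contradiction.
\end{proof}

\begin{lemma}
\label{LemSum}
If $G$ is $\sigma$-compact, every quotient $A$ of $C^*(G)$ is a $c_0$-direct sum of separable $C^*$-algebras.
\end{lemma}
\begin{proof}
By the Kakutani--Kodaira theorem (see \cite[Theorem 2.B.6]{CoHa}), $G$ has a compact normal subgroup $N$ with $G/N$ second countable. For $\sigma$ in the unitary dual $\widehat N$, let $z_\sigma\in M(A)$ be the image of the corresponding minimal central projection of $C^*(N)$. These projections are pairwise orthogonal, their sum converges strictly to $1$, and $u_gz_\sigma u_g^*=z_{g\cdot\sigma}$ for the natural action of $G$ on $\widehat N$. This action has open stabilizers, because the irreducible characters are orthonormal and conjugation acts continuously on $L^2(N)$. As $G$ is $\sigma$-compact, the orbits are countable.

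For an orbit $O$, the strict sum $z_O=\sum_{\sigma\in O}z_\sigma$ commutes with all $u_g$ and is therefore a central projection of $M(A)$. We have $A=\bigoplus_Oz_OA$. The group $N_O=\bigcap_{\sigma\in O}\ker\sigma$ is compact and normal in $G$, and $N/N_O$ embeds in a countable product of unitary groups. Since $N/N_O$ and $G/N$ are first countable, so is $G/N_O$; being $\sigma$-compact, it is second countable. Finally, $u_nz_O=z_O$ for $n\in N_O$, so $z_OA$ is a quotient of the separable algebra $C^*(G/N_O)$.
\end{proof}

We now prove part (a) of Theorem~\ref{TheoPair}. If $\Rad(G)$ is open, the tracial state of $C^*_r(G)$ lifts to $A$. We may thus assume that $A$ is tensor-closed. Take $L$ as in Lemma~\ref{LemOpen}. By Lemmas~\ref{LemUnital} and~\ref{LemSum}, applied to $L$, the algebra $A_L$ satisfies the assumptions of Theorem~\ref{TheoGap}. Let $Q\subset M(A_L)$ be the resulting set. Since $A_L$ contains an approximate unit of $A$, every bimodule over $A$ is a bimodule over $A_L$, and the inclusion $M(A_L)\subset M(A)$ is strictly continuous on bounded sets. So $Q$ is strictly compact in $M(A)$, and no net in a bimodule over $A$ can be almost central.
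\bsq

For the remaining parts, we need the following facts on pairs of groups.

\begin{lemma}
\label{LemPair}
Let $H$ be a closed subgroup of $G$. If $G$ is $\sigma$-compact or $H$ is normal, the following are equivalent:
\begin{itemize}
\item[(i)] $(G,H)$ has strong \PT;
\item[(ii)] $(G,H)$ has \PT;
\item[(iii)] every unitary representation of $G$ with an almost invariant net has a non-zero finite dimensional $H$-invariant subspace.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly, (i) implies (ii) and (ii) implies (iii). For $\sigma$-compact $G$, the converses are known: that (iii) implies (ii) is proved in \cite[Section 2]{Bekka}, extending \cite{BeVa}, and that (ii) implies (i) is part of \cite[Theorem 1.2]{Jolissaint}.

Let $H$ be normal, and suppose that (i) fails. For each compactly generated open subgroup $L$ of $G$, we construct a representation $\pi_L$ of $G$ with no non-zero finite dimensional $H$-invariant subspace and such that $\pi_L\vert_L$ has an almost invariant net. Every compact subset of $G$ lies in some $L$, so $\bigoplus_L\pi_L$ will then violate (iii).

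If $L$ has infinite index in $LH$, let $\pi_L$ be the representation on $\ell^2(G/L)$, which has a non-zero $L$-invariant vector. As $H$ is normal, all its orbits in $G/L$ are infinite. If $P$ is a finite rank projection commuting with $H$, the function $y\mapsto\Vert P\delta_y\Vert^2$ on $G/L$ is summable and $H$-invariant, and so $P=0$.

Otherwise, $L'=LH$ is compactly generated and open. The pair $(L',H)$ does not have strong \PT, since $(G,H)$ would inherit it. By the $\sigma$-compact case, $L'$ has a representation $\rho$ with an almost invariant net and no non-zero finite dimensional $H$-invariant subspace. Let $\pi_L=\Ind_{L'}^G\rho$. Its restriction to $L'$ contains $\rho$. Its restriction to $H$ is a direct sum of representations $h\mapsto\rho(g^{-1}hg)$ with $g\in G$, and none of these has a non-zero finite dimensional subrepresentation.
\end{proof}

A tracial state $\tau$ on $A$ gives rise to the bimodule $L^2(A,\tau)$. The left action is the GNS-representation $\sigma_\tau$, and the canonical cyclic unit vector $\eta$ satisfies $x\eta=\eta x$ for all $x\in M(A)$. The next construction is the one of \cite{CoJo} and \cite{Bekka}, with $L^2(A,\tau)$ in place of $\ell^2(\Ga)$. The passage to strictly compact sets follows the method of \cite{BeNg}.

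\begin{lemma}
\label{LemBim}
Let $G$ and $A$ be as in Theorem~\ref{TheoInt}, and assume that $A$ has a tracial state. Then $A$ has a tracial state $\tau$ such that $\sigma_\tau\otimes\pi$ factors through $A$ for every unitary representation $(\pi,\H)$ of $G$. Consider $L^2(A,\tau)\otimes\H$ as a bimodule over $A$, with left action $\sigma_\tau\otimes\pi$ and with the right action on the first factor. If $(\xi_i)$ is an almost invariant net in $\H$, then $(\eta\otimes\xi_i)$ is almost central.
\end{lemma}
\begin{proof}
If $A$ is tensor-closed, any tracial state will do. Suppose that $R=\Rad(G)$ is open. As $R$ is amenable, all its representations are weakly contained in $\lambda_R$. Hence
$$
\lambda_{G/R}\otimes\pi\simeq\Ind_R^G(\pi\vert_R)\prec\Ind_R^G\lambda_R\simeq\lambda_G
$$
for every $\pi$, and $\lambda_{G/R}\otimes\pi$ factors through $A$. The characteristic function of $R$ thus defines a tracial state $\tau$ on $A$ with $\sigma_\tau=\lambda_{G/R}$, as required.

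Set $\zeta_i=\eta\otimes\xi_i$. We have $u_g\zeta_i-\zeta_iu_g=u_g\eta\otimes(\pi(g)\xi_i-\xi_i)$, and so
$$
\Vert f\zeta_i-\zeta_if\Vert\leq\int_G|f(g)|\,\Vert\pi(g)\xi_i-\xi_i\Vert\,dg\longrightarrow0,\qquad\forall f\in C_c(G).
$$
It follows that $\Vert b\zeta_i-\zeta_ib\Vert\to0$ uniformly for $b$ in any norm compact subset of $A$.

Let $Q\subset M(A)$ be strictly compact. By the uniform boundedness principle, $C=\sup_{x\in Q}\Vert x\Vert$ is finite. Given $\eps>0$, choose $a\in A$ with $\Vert\eta a-\eta\Vert\leq\eps$. For $x\in Q$, write
$$
x\zeta_i-\zeta_ix=x(\zeta_i-\zeta_ia)+x(\zeta_ia-a\zeta_i)+(xa\zeta_i-\zeta_ixa)+(\zeta_ixa-\zeta_ix).
$$
The first term has norm at most $C\eps$. So does the last one, since $\eta xa-\eta x=x(\eta a-\eta)$ in $L^2(A,\tau)$. The two middle terms tend to $0$ uniformly in $x\in Q$, because $Qa$ is norm compact. As $\eps$ is arbitrary, $(\zeta_i)$ is almost central.
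\end{proof}

We come to parts (b) and (c) of Theorem~\ref{TheoPair}. Every bimodule over $A$ carries the unitary representation $c$ of $G$ given by $c(g)\zeta=u_g\zeta u_g^*$. The elements $\int_Hf(h)u_h\,dh$ with $f\in C_c(H)$ are dense in $A_H$, and each $u_h$ with $h\in H$ is a strict limit of a bounded net of such elements. So a vector is $A_H$-central if and only if it is $c(H)$-invariant. Compact subsets of $G$ have strictly compact images in $M(A)$, so an almost central net is almost invariant for $c$. Therefore (strong) \PT\ for $(G,H)$ implies (strong) \PT\ for $(A,A_H)$; this implication is due to Ng \cite{Ng}.

Conversely, let $(\xi_i)$ be an almost invariant net in a representation $(\pi,\H)$ of $G$. Consider the bimodule $\K=L^2(A,\tau)\otimes\H$ of Lemma~\ref{LemBim}, with its almost central net $\zeta_i=\eta\otimes\xi_i$. On $\K$ we have $c=c_\tau\otimes\pi$, where $c_\tau$ is the representation by conjugation on $L^2(A,\tau)$, and $c_\tau$ fixes $\eta$.

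Assume that $(A,A_H)$ has strong \PT. Then
$$
\sup_{h\in H}\Vert\pi(h)\xi_i-\xi_i\Vert=\sup_{h\in H}\Vert c(h)\zeta_i-\zeta_i\Vert\leq2\,{\rm dist}(\zeta_i,\K^{A_H})\longrightarrow0 .
$$
The vector of minimal norm in the closed convex hull of $\pi(H)\xi_i$ is $H$-invariant, and its distance to $\xi_i$ is bounded by the left-hand side. Hence $(G,H)$ has strong \PT, and (b) is proved.

Assume only that $(A,A_H)$ has \PT. Then $c_\tau\otimes\pi$ has a non-zero $H$-invariant vector. It can be viewed as a Hilbert--Schmidt operator $T\neq0$ from the conjugate space of $L^2(A,\tau)$ to $\H$ which intertwines the actions of $H$. The compact operator $TT^*$ commutes with $\pi(H)$, so its eigenspace for a non-zero eigenvalue is finite dimensional and $H$-invariant. Thus Condition (iii) of Lemma~\ref{LemPair} holds. Under the assumptions of (c), that lemma shows that $(G,H)$ has strong \PT, and hence so does $(A,A_H)$. Together with Lemma~\ref{LemPair} and the implications already noted, this proves (c).
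\bsq

Theorem~\ref{TheoInt} is the case $H=G$ of (a) and (c). Theorem~\ref{TheoRed} follows from it and from the Kennedy--Raum theorem, since $C^*_r(G)$ is tensor-closed.

It remains to prove Corollary~\ref{CorLp}. The class of $L^p$-representations contains $\lambda_G$ and is stable under direct sums and under tensor products with arbitrary representations. So $A=C^*_{L^p}(G)$ is tensor-closed, and it suffices to show that $A$ has a tracial state if and only if $C^*_r(G)$ has one. A tracial state of $C^*_r(G)$ lifts to $A$. Conversely, let $\vfi$ be a function defining a tracial state of $A$. Its GNS-representation $\sigma$ is weakly contained in an $L^p$-representation $\pi$. For an integer $k\geq p/2$, the tensor power $\pi^{\otimes k}$ is an $L^2$-representation, and hence $\sigma^{\otimes k}\prec\pi^{\otimes k}\prec\lambda_G$ by Godement's theorem (see \cite[13.8.6]{Dixmier}). Therefore $\vfi^k$ defines a tracial state of $C^*_r(G)$.
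\bsq

\section{\PT\ and strong \PT}
\label{S:Strong}

In this section, we prove Theorem~\ref{TheoEx}. Like the algebras studied by Wassermann \cite{Wassermann}, the example is built from finite dimensional representations of a Kazhdan group.

Let $\Ga=SL_3(\ZZ)$. Being infinite and residually finite, $\Ga$ has a sequence $(\rho_k,V_k)_{k\geq1}$ of pairwise inequivalent finite dimensional irreducible unitary representations. Each $\rho_k$ is a closed point of the unitary dual. Since $\Ga$ has \PT, it is also an isolated point (see \cite[Theorem 1.2.5]{BHV}). There is therefore a central projection $p_k\in C^*(\Ga)$ with $\rho_k(p_k)=1$ and $\rho(p_k)=0$ for every irreducible $\rho$ not equivalent to $\rho_k$.

Set $W_n=V_{2n-1}\oplus V_{2n}$, and let
$$
\pi=(\rho_{2n-1}\oplus\rho_{2n})_{n\geq1}:C^*(\Ga)\to\prod_n\L(W_n).
$$
Let $J$ be the ideal of $\prod_n\L(W_n)$ consisting of the sequences which tend to $0$ in norm, and define
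$$
A=\pi(C^*(\Ga))+J .
$$
This is a separable unital $C^*$-algebra, on which $\sum_n2^{-n}{\rm tr}_{W_n}$ is a faithful tracial state, ${\rm tr}$ being the normalized trace. The unit $z_n$ of the summand $\L(W_n)$ is a central projection of $A$, and $z_n=\pi(p_{2n-1}+p_{2n})$.

We claim that $A$ has \PT. Let $\H$ be a bimodule with an almost central net. As $\Ga$ has \PT, some non-zero vector $\eta\in\H$ commutes with $\pi(\Ga)$. It then commutes with $\pi(C^*(\Ga))$, and in particular with every $z_n$. If $z_n\eta=0$ for all $n$, then $J\eta=\eta J=0$, and $\eta$ is central for $A$. Otherwise, $z_n\H z_n\neq0$ for some $n$. On this space, both actions of $A$ factor through the matrix algebra $\L(W_n)$. A non-zero bimodule over a matrix algebra is a multiple of the standard one, so $z_n\H z_n$ contains a non-zero central vector. This proves the claim.

To see that $A$ does not have strong \PT, consider the bimodule $\H=\bigoplus_n\HS(W_n)$, where $\HS$ stands for the Hilbert--Schmidt operators. As $A$ contains $J$, all components of a central vector are scalar operators. Let $\xi_n\in\HS(W_n)$ be the unit vector which is a positive multiple of
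$$
\frac{\pi(p_{2n-1})}{\dim V_{2n-1}}-\frac{\pi(p_{2n})}{\dim V_{2n}} .
$$
It has trace zero, so it is orthogonal to $\H^A$. However, $\xi_n$ commutes with $\pi(C^*(\Ga))$, and $\Vert a\xi_n-\xi_na\Vert\leq2\Vert az_n\Vert\to0$ for $a\in J$. Since strictly compact subsets of a unital algebra are norm compact, $(\xi_n)$ is an almost central sequence. It stays at distance $1$ from $\H^A$.
\bsq

\section{Some remarks}
\label{S:Rem}

\begin{remark}
\label{RemNoTrace}
The assumption on unital quotients in Theorem~\ref{TheoGap} cannot be removed, even for non-unital algebras. Represent the Cuntz algebra $\mathcal O_2$ unitally on $E=\ell^2$, and let $E_n=E\oplus\CCC$ for $n\geq1$. Inside $\prod_n\L(E_n)$, let $D$ be the algebra of constant sequences $(y\oplus0)_n$ with $y\in\mathcal O_2$, and let $J$ be the $c_0$-direct sum of the algebras of compact operators on the spaces $E_n$. The separable algebra $A=D+J$ has no tracial state, since neither $J$ nor $A/J\simeq\mathcal O_2$ has one.

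The bimodule $\bigoplus_n\HS(E_n)$ has no non-zero central vector. Let $\xi_n\in\HS(E_n)$ be the projection onto the summand $\CCC$. We have $\Vert a\xi_n\Vert+\Vert\xi_na\Vert\to0$ for $a\in A$, uniformly on norm compact sets. The unit $p\in A$ of $D$ acts on $E_n$ as $1-\xi_n$, so
$$
x\xi_n-\xi_nx=(px)\xi_n-\xi_n(xp),\qquad\forall x\in M(A).
$$
If $Q$ is strictly compact, then $pQ$ and $Qp$ are norm compact subsets of $A$. Hence $(\xi_n)$ is almost central, and $A$ does not have \PT.
\end{remark}

\begin{remark}
\label{RemGroup}
For nuclear $C^*_r(G)$, the argument of \cite{BeNg} only tests almost centrality against elements of $G$. This is not enough in general. Let $\Lambda_n=\ZZ*F_n$ with $F_n=\ZZ/2\ZZ$, and let $G$ be the restricted product of the groups $\Lambda_n$ with respect to the subgroups $F_n$ (compare \cite{Suzuki}). The compact open subgroup $K_n=\prod_{m>n}F_m$ is central in $G_n=\Lambda_1\times\dots\times\Lambda_n\times K_n$, and every compact subset of $G$ lies in some $G_n$. So the normalized characteristic functions of the groups $K_n$ are almost invariant under conjugation in the bimodule $L^2(G)$ over $C^*_r(G)$. On the other hand, an open normal subgroup of $G$ contains some $F_m$, hence its normal closure in $\Lambda_m$, which is not amenable. Thus $\Rad(G)$ is not open and, by Theorem~\ref{TheoPair}, $L^2(G)$ has no almost central net.
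\end{remark}

\begin{remark}
\label{RemInt}
When $\Rad(G)$ is not open, arbitrary group $C^*$-algebras can behave as badly as arbitrary separable unital $C^*$-algebras. Let $G=\mathbb F_\infty\times SL_2(\RRR)$, where $\mathbb F_\infty$ is the free group of countably infinite rank. This group does not have \PT, and its radical is not open. Every separable unital $C^*$-algebra $D\neq0$ is a quotient of $C^*(\mathbb F_\infty)$, hence of $C^*(G)$. No non-zero representation factors through both $D$ and $C^*_r(G)$, because $SL_2(\RRR)$ is not amenable. It follows that $A=C^*_r(G)\oplus D$ is a group $C^*$-algebra of $G$.

Let $z$ be the unit of $D$, and let $(\xi_i)$ be an almost central net in a bimodule over $A$. Then $z\xi_i(1-z)$ and $(1-z)\xi_iz$ tend to $0$. So does $(1-z)\xi_i(1-z)$, by part (a) of Theorem~\ref{TheoPair} for $C^*_r(G)$. Hence $A$ has (strong) \PT\ if and only if $D$ does. For $D=\CCC$, Condition (iii) of Theorem~\ref{TheoInt} holds and (i) fails. For the algebra $D$ of Theorem~\ref{TheoEx}, Condition (ii) holds and (iii) fails.
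\end{remark}

\begin{remark}
One case is not decided by Theorem~\ref{TheoPair}. Suppose that $A$ has a tracial state, that $G$ is not $\sigma$-compact and that $H$ is not normal. The strong forms of \PT\ for $(G,H)$ and for $(A,A_H)$ are still equivalent, and \PT\ for $(G,H)$ still implies \PT\ for $(A,A_H)$. In the other direction, our proof derives only Condition (iii) of Lemma~\ref{LemPair} from \PT\ for $(A,A_H)$. We do not know whether $(G,H)$ must then have \PT.
\end{remark}

\end{document}
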